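\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\la}{\lambda}
\newcommand{\T}{\mathcal{T}(\Omega)}
\newcommand{\Eone}{\mathcal{E}^1(\Omega)}
\newcommand{\Ec}{\mathcal{E}_\chi(\Omega)}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}

\title[A triangle inequality for high energy classes]{High energy classes through a triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
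We give short proofs of the theorems of Guedj and Zeriahi on the Orlicz energy classes $\Ec$ and on their image under the Monge-Amp\`ere operator. The main point is the inequality $\|\f\|_{L_\chi(\MA(\p))}\le E_\chi(\f)+E_\chi(\p)$, which comes from one application of the comparison principle. It also improves the constants. An example shows that the coefficient of $E_\chi(\f)$ is optimal, and disproves the conjecture on which their description of Monge-Amp\`ere measures of bounded functions is conditional.
\end{abstract}

\maketitle

\section*{Introduction}

Degenerate complex Monge-Amp\`ere equations are naturally solved in classes of functions with finite weighted energy. Cegrell \cite{Ceg98} treated power weights, and more general ones were considered in \cite{GZ07,BGZ09}. For weights of fast growth, Guedj and Zeriahi \cite{GZ26} recently built a theory in which the energy is measured by a Luxemburg norm. We show here that their three main theorems have much shorter proofs.

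\smallskip

Let $\Omega=\{\rho<0\}$ be a bounded domain in $\C^n$, where $\rho$ is smooth and strictly plurisubharmonic (psh) on $\C^n$, and write $\MA(u)=(dd^cu)^n$. A \emph{test function} is a bounded psh function on $\Omega$ which tends to $0$ at $\partial\Omega$ and has finite Monge-Amp\`ere mass. Test functions form a cone $\T$. A \emph{weight} $\chi\in\mathcal W^+$ is a function $\chi(t)=-h(-t)$, where $h:\R^+\to\R^+$ is convex and increasing, with $h(0)=0$ and $h'(0)=1$. (One may also require $h(t)/t\to+\infty$; the proofs are the same.) We set
$$
\|f\|_\mu:=\inf\Big\{\la>0;\ \int_\Omega h(|f|/\la)\,d\mu\le1\Big\}
\quad\text{and}\quad
E_\chi(\f):=\|\f\|_{\MA(\f)},
$$
and let $L_\chi(\mu)$ be the space where $\|\cdot\|_\mu$ is finite. A psh function lies in $\Ec$ if it is the limit of a decreasing sequence $u_j\in\T$ with $\sup_jE_\chi(u_j)<+\infty$. The choice $h(t)=t$ gives Cegrell's class $\Eone$.

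The first theorem describes these classes. Put $c_n=(n+1)^{n+1}/n^n$.

\begin{theoremA}
Let $\chi\in\mathcal W^+$.
\begin{enumerate}
\item $\Ec$ consists of those $\f\in\Eone$ such that $\int_\Omega h(|\f|/\la)\MA(\f)$ is finite for some $\la>0$. In particular $\MA$ is defined on $\Ec$.
\item If $\f_j\searrow\f$ in $\Ec$, then $E_\chi(\f)\le\liminf_jE_\chi(\f_j)$. Every $\f\in\Ec$ is a decreasing limit of test functions $u_j$ with $\MA(u_j)\nearrow\MA(\f)$ and $E_\chi(u_j)\to E_\chi(\f)$.
\item If $\f\in\Ec$ and $\p$ is psh with $\f\le\p\le0$, then $\p\in\Ec$ and $E_\chi(\p)\le c_nE_\chi(\f)$.
\item A psh function lies in $\Ec$ exactly when it is a decreasing limit of test functions $u_j$ such that, for some $\la>0$,
$$
\sup_j\int_0^{+\infty}t^n\chi'(-t/\la)\Capa(u_j<-t)\,dt<+\infty .
$$
\item $\Ec$ is a convex cone, and each set $\{E_\chi\le A\}$ is relatively compact in $\Ec$ for the topology of $L^1(\Omega)$. If $\f_j\in\Ec$, $\alpha_j>0$, $\sum\alpha_j\le1$ and $S:=\sum\alpha_jE_\chi(\f_j)<+\infty$, then $\sum\alpha_j\f_j$ lies in $\Ec$ and has energy at most $c_nS$.
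\end{enumerate}
\end{theoremA}

This contains \cite[Theorem A]{GZ26}, where the constant in (3) is $2^{n+1}$. Note that $c_n\le\min\{2^{n+1},e(n+1)\}$.

\smallskip

The second theorem concerns the equation $\MA(\p)=\mu$. A positive Radon measure $\mu$ satisfies $I(a,\chi)$ if there is $C>0$ such that
$$
\|\f\|_\mu\le aE_\chi(\f)+C\qquad\text{for all }\f\in\Ec .
$$
When $\Ec\subset L_\chi(\mu)$, we let $\kappa(\mu,\chi)\in[0,1]$ be the least $k\ge 0$ such that $\|\f\|_{\mu/2}\le k\|\f\|_\mu$ for all $\f\in\Ec$.

\begin{theoremB}
Let $\chi\in\mathcal W^+$ and let $\mu$ be a positive Radon measure.
\begin{enumerate}
\item If $I(a,\chi)$ holds with $0<a<1$, then exactly one $\p\in\Ec$ solves $\MA(\p)=\mu$.
\item If $\mu=\MA(\p)$ with $\p\in\Ec$, then $I(a,\chi)$ holds for every $a\ge1$. More precisely, $\|\f\|_\mu\le E_\chi(\f)+E_\chi(\p)$ for all $\f\in\Ec$.
\item If $\mu=\MA(\p)$ with $\p\in\Ec$, and $\kappa(\mu,\chi)<1$, then $I(a,\chi)$ holds for some $a\in(0,1)$.
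\end{enumerate}
\end{theoremB}

This is \cite[Theorem B]{GZ26}, except that (2) is obtained there only for $a>1$, with a constant that blows up as $a\to1$. The third theorem deals with bounded solutions. As in \cite[Theorem 4.9]{GZ26}, zero boundary values are understood as membership in $\Eone$.

\begin{theoremC}
Let $\mu$ be a positive Radon measure such that $\kappa(\mu,\chi)<1$ for each $\chi\in\mathcal W^+$ with $\Ec\subset L_\chi(\mu)$. Then $\mu=\MA(\p)$ for a bounded $\p\in\Eone$ if and only if, for each $\chi\in\mathcal W^+$, $\mu$ satisfies $I(a,\chi)$ with some $a\in(0,1)$.
\end{theoremC}

In \cite[Theorem C]{GZ26} this hypothesis is made for all measures at once, and it is conjectured to hold. Example \ref{exa:sharp} shows that the conjecture fails on every $\Omega$, and that the hypothesis cannot be removed. This example is not used in the proofs.

\smallskip

Our starting point is the estimate
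$$
\|(\p-\f)_+\|_{\MA(\p)}\le E_\chi(\f),
$$
an integrated form of the comparison principle (Theorem \ref{thm:key}). The triangle inequality turns it into Theorem B(2). Taking the supremum of the left side over test functions $\p$ gives a \emph{convex and monotone} functional of $\f$ which is equivalent to $E_\chi$, and A(3) and A(5) follow at once. This replaces the Choquet--Orlicz spaces of \cite[Section 3]{GZ26}, the comparison of their quasi-norm with the energy, and the separate arguments given there for monotonicity, compactness and coercivity.

Applying the comparison principle on the sets $\{\f<\p-s\}$ is classical. Closely related estimates are \cite[Lemma 2.7, Proposition 4.6]{GZ26} and those in \cite[Section 3]{BLSZ26}. The gain here comes from keeping the function $(\p-\f)_+$ intact and working with norms. Several other steps are known, and we write them out in full. The approximation and absorption in B(1) follow \cite{Ceg98} and \cite[Theorem 5.2]{BGZ09}, the semicontinuity argument is that of \cite{GZ26}, and A(4) follows \cite[Section 4]{BGZ09}. That functions of finite energy for all weights are bounded goes back to \cite[Section 3]{BGZ09}. No result of \cite{GZ26} is used.

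\section{Preliminaries}

\subsection{Orlicz norms}

The functional $\|f\|_\mu\in[0,+\infty]$ is homogeneous and subadditive in $f$, and increases with $|f|$ and with $\mu$. By monotone convergence, it is continuous along increasing sequences of nonnegative functions, and for $\la>0$ one has $\|f\|_\mu\le\la$ if and only if $\int h(|f|/\la)\,d\mu\le1$. For $0<\theta\le1$ convexity gives $t\le h(t)$ and $h(\theta t)\le\theta h(t)$, whence
\begin{equation}\label{eq:norm}
\int|f|\,d\mu\le\|f\|_\mu\le\la\max\Big\{1,\int h(|f|/\la)\,d\mu\Big\},
\qquad
\theta\|f\|_\mu\le\|f\|_{\theta\mu}.
\end{equation}
We also use the layer cake formula
\begin{equation}\label{eq:layer}
\la\int h(|f|/\la)\,d\mu=\int_0^{+\infty}h'(t/\la)\,\mu(|f|>t)\,dt .
\end{equation}

\subsection{The Monge-Amp\`ere operator}

The capacity $\Capa(B)$ of a Borel set is the supremum of $\MA(w)(B)$ over psh functions $-1\le w\le0$. We have $\rho\in\T$, and $\MA(\rho)\ge c\,dV$ on $\Omega$ for some $c>0$. We rely on the following classical facts.

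\begin{itemize}
\item[(P1)] \cite{BT82,BT87} Let $u,v$ be bounded psh functions. Then $\MA(\max(u,v))$ and $\MA(u)$ agree on $\{u>v\}$. If $\liminf_{z\to\partial\Omega}(u-v)\ge0$, then $\MA(v)(u<v)\le\MA(u)(u<v)$ (the \emph{comparison principle}).

\item[(P2)] \cite{Ceg98,Ceg04} If $u\in\T$ and $\f\le0$ is psh, then $\max(u,\f)\in\T$. The operator $\MA$ extends to the cone $\Eone$, where it is weakly continuous along decreasing sequences. For $\f\in\Eone$, the measure $\MA(\f)$ vanishes on pluripolar sets and $\int|\f|\MA(\f)<+\infty$.

\item[(P3)] \cite[Corollary 6]{Xing08} If $\f,\p\in\Eone$ and $\MA(\p)\le\MA(\f)$, then $\p\ge\f$.

\item[(P4)] A positive Radon measure vanishing on pluripolar sets is of the form $f\MA(w)$, with $w\in\T$ and $0\le f\in L^1_{loc}(\MA(w))$ \cite[Theorem 5.11]{Ceg04}. A positive measure dominated by $\MA(v)$, $v\in\T$, equals $\MA(u)$ for some $u\in\T$ \cite{Kol95}.

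\item[(P5)] \cite{BT82} Given a compact pluripolar set $K\subset\Omega$ and $\varepsilon>0$, there is $w\in\T$ with $-1\le w\le0$ and $w=-1$ on $K$, such that $\MA(w)$ is carried by $\{w=-1\}$ and has mass in $(0,\varepsilon)$. (Take the relative extremal function of a small neighborhood of $K$ made of finitely many closed balls.)
\end{itemize}

\begin{lemma}\label{lem:approx}
If a positive Radon measure $\mu$ vanishes on pluripolar sets, there is a decreasing sequence $u_j\in\T$ with $\MA(u_j)\nearrow\mu$ on all Borel sets. If $\mu=\MA(\f)$ with $\f\in\Eone$, then $u_j\searrow\f$.
\end{lemma}

\begin{proof}
By (P4), write $\mu=f\MA(w)$ and solve $\MA(u_j)=\min(f,j)\MA(w)$ in $\T$. By (P3) the sequence decreases. If $\mu=\MA(\f)$, then (P3) also gives $u_j\ge\f$, so $\int|u_j|\MA(u_j)\le\int|\f|\MA(\f)$. The limit therefore lies in $\Eone$ and has measure $\mu$. It equals $\f$ by (P3).
\end{proof}

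\section{High energy classes}

\subsection{Semicontinuity}

\begin{proof}[Proof of Theorem A(1) and A(2)]
By \eqref{eq:norm}, $\int|u|\MA(u)\le E_\chi(u)$, so $\Ec\subset\Eone$. Let $\f_j\searrow\f$ in $\Eone$ and $\la>\liminf E_\chi(\f_j)$. For fixed $k$, the function $h(|\f_k|/\la)\ge0$ is lower semicontinuous and is at most $h(|\f_j|/\la)$ for $j\ge k$. Weak convergence gives
$$
\int h(|\f_k|/\la)\MA(\f)\le\liminf_j\int h(|\f_j|/\la)\MA(\f_j)\le1 .
$$
Letting $k\to+\infty$ we get $E_\chi(\f)\le\la$. This proves semicontinuity, and shows that $E_\chi$ is finite on $\Ec$.

Conversely, if $\f\in\Eone$ and $E_\chi(\f)<+\infty$, the functions of Lemma \ref{lem:approx} satisfy $E_\chi(u_j)\le E_\chi(\f)$. So $\f\in\Ec$, and $E_\chi(u_j)\to E_\chi(\f)$ by semicontinuity. Finally, by \eqref{eq:norm}, $E_\chi(\f)$ is finite exactly when the integral in A(1) is finite for some $\la$.
\end{proof}

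\subsection{The triangle inequality}

Below, $(\p-\f)_+$ is set to $0$ where $\p=-\infty$.

\begin{theorem}\label{thm:key}
For all $\f,\p\in\Eone$,
$$
\|(\p-\f)_+\|_{\MA(\p)}\le E_\chi(\f)
\qquad\text{and}\qquad
\|\f\|_{\MA(\p)}\le E_\chi(\f)+E_\chi(\p).
$$
\end{theorem}

\begin{proof}
Let $u_j\searrow\f$ and $v_k\searrow\p$ be given by Lemma \ref{lem:approx}, and let $s>0$. The comparison principle gives
$$
\MA(v_k)(u_j<v_k-s)\le\MA(u_j)(u_j<v_k-s)\le\MA(\f)(\f<-s).
$$
The set on the left contains $\{u_j<\p-s\}$. Letting $k\to+\infty$ and then $j\to+\infty$, we obtain
$$
\MA(\p)(\p-\f>s)\le\MA(\f)(|\f|>s).
$$
By \eqref{eq:layer} this yields the first inequality. The second follows, since $|\f|\le(\p-\f)_++|\p|$.
\end{proof}

\subsection{Convexity and compactness}

For a Borel function $\f:\Omega\to[-\infty,0]$, set
$$
N(\f):=\sup_{v\in\T}\|(v-\f)_+\|_{\MA(v)}.
$$
Three properties can be read off from this formula.
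\begin{itemize}
\item[(a)] If $\f\le\p$, then $N(\p)\le N(\f)$. If $\f_j\searrow\f$, then $N(\f_j)\nearrow N(\f)$.
\item[(b)] If $\alpha_j>0$ and $\sum\alpha_j\le1$, then $N(\sum\alpha_j\f_j)\le\sum\alpha_jN(\f_j)$. Indeed $(v-\sum\alpha_j\f_j)_+\le\sum\alpha_j(v-\f_j)_+$, because $v\le0$.
\item[(c)] Each set $\{N\le A\}$ is bounded in $L^1(\Omega)$ and uniformly integrable. Indeed, the choice $v=M\rho$ and \eqref{eq:norm} give, for all $M>0$,
$$
c\,M^n\int_\Omega\big(|\f|-M\sup\nolimits_\Omega|\rho|\big)_+\,dV\le N(\f).
$$
\end{itemize}

\begin{proposition}\label{pro:N}
A psh function $\f\le0$ lies in $\Ec$ if and only if $N(\f)<+\infty$. In this case $N(\f)\le E_\chi(\f)\le c_nN(\f)$.
\end{proposition}

\begin{proof}
If $\f\in\Ec$, then $N(\f)\le E_\chi(\f)<+\infty$ by Theorem \ref{thm:key}. Conversely, the test functions $u_j=\max(\f,j\rho)$ decrease to $\f$. Take $v=tu_j$ with $0<t<1$. Then $v-\f\ge(1-t)|u_j|$, so \eqref{eq:norm} gives
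$$
N(\f)\ge(1-t)\|u_j\|_{t^n\MA(u_j)}\ge(1-t)\,t^nE_\chi(u_j).
$$
The best choice is $t=n/(n+1)$, which yields $E_\chi(u_j)\le c_nN(\f)$. If $N(\f)$ is finite, then $\f\in\Ec$, and $E_\chi(\f)\le c_nN(\f)$ by A(2).
\end{proof}

\begin{proof}[Proof of Theorem A(3) and A(5)]
A(3) follows from (a) and Proposition \ref{pro:N}. The sum in A(5) satisfies $N\le S$ by (b). It is not identically $-\infty$ by (c), hence it is psh, and Proposition \ref{pro:N} applies. Thus $\Ec$ is convex, and it is a cone by A(1).

Now let $\f_j\in\Ec$ with $E_\chi(\f_j)\le A$, so that $N(\f_j)\le A$. By (c) and the compactness theorem for psh functions, a subsequence, still denoted $(\f_j)$, converges almost everywhere and in $L^1(\Omega)$ to a psh function $\f\le 0$. The regularized suprema $(\sup_{k\ge j}\f_k)^*\ge\f_j$ decrease to $\f$, so $N(\f)\le A$ by (a). Hence $\f\in\Ec$, with $E_\chi(\f)\le c_nA$.
\end{proof}

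\section{Capacity characterization}

\begin{proof}[Proof of Theorem A(4)]
For $u\in\T$ and $t>0$ we have the classical bounds (see \cite{CKZ05})
\begin{equation}\label{eq:cap}
t^n\Capa(u<-2t)\le\MA(u)(u<-t)\le t^n\Capa(u<-t).
\end{equation}
For the first, let $-1\le w\le0$ be psh and apply the comparison principle on $\{u<tw-t\}$, a set which lies between $\{u<-2t\}$ and $\{u<-t\}$. For the second, let $s>t$ and $v=\max(u,-s)$. The measures $\MA(u)$ and $\MA(v)$ have the same mass by Stokes' theorem, and agree on $\{u>-s\}$ by (P1). So $\MA(u)(u\le-s)=\MA(v)(u\le-s)\le s^n\Capa(u<-t)$, and we let $s\searrow t$.

Set $Q_\la(u)=\int_0^{+\infty}t^nh'(t/\la)\Capa(u<-t)\,dt$, which is the integral in A(4). Multiplying \eqref{eq:cap} by $h'(t/\la)$ and integrating, we get from \eqref{eq:layer}
$$
2^{-n-1}Q_{2\la}(u)\le\la\int h(|u|/\la)\MA(u)\le Q_\la(u).
$$
By \eqref{eq:norm}, a sequence of test functions therefore has bounded energy exactly when $Q_\la$ is bounded along it for some $\la$.
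\end{proof}

\section{Range of the Monge-Amp\`ere operator}

\subsection{Finite energy solutions}

\begin{proof}[Proof of Theorem B]
(1) Let $K$ be a compact pluripolar set and $t>0$. Choose $w$ as in (P5) with $\varepsilon=1/(t^nh(t))$. Then $E_\chi(tw)\le1$, so $\|tw\|_\mu\le a+C$, and therefore $h\big(t/(a+C)\big)\mu(K)\le1$. Letting $t\to+\infty$ gives $\mu(K)=0$. By inner regularity, $\mu$ vanishes on pluripolar sets.

The test functions $u_j$ of Lemma \ref{lem:approx} have finite energy, and
$$
E_\chi(u_j)\le\|u_j\|_\mu\le aE_\chi(u_j)+C .
$$
Thus $N(u_j)\le E_\chi(u_j)\le C/(1-a)$. By (c) the limit $\p=\lim u_j$ is psh, so $\p\in\Ec$. We have $\MA(\p)=\mu$ by (P2), and uniqueness by (P3).

\smallskip

(2) This is Theorem \ref{thm:key}.

\smallskip

(3) Pick $k\in(0,1)$ with $k\ge\kappa(\mu,\chi)$, and set $a=3k/(1+2k)<1$. Fix $\f\in\Ec$ and $\la>\|\f\|_{2\mu}$. The convex function $G(x)=\int h(x|\f|/\la)\,d\mu$ satisfies $G(1)\le1/2$. It also satisfies $G(1/k)\le2$, because $\|\f\|_{\mu/2}\le k\|\f\|_\mu\le k\la$. Since $\frac1a=\frac23+\frac13\cdot\frac1k$, we get $G(1/a)\le\frac13+\frac23=1$, that is, $\|\f\|_\mu\le a\la$. Applying (2) to $2\mu=\MA(2^{1/n}\p)$, we conclude that
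\[
\|\f\|_\mu\le a\|\f\|_{2\mu}\le aE_\chi(\f)+aE_\chi(2^{1/n}\p).\qedhere
\]
\end{proof}

The argument for (3) in \cite{GZ26} invokes $\kappa(2\mu,\chi)<1$. The convexity step above deduces this from the stated hypothesis.

\subsection{Bounded solutions}

\begin{proof}[Proof of Theorem C]
Suppose $\mu=\MA(\p)$ with $\p\in\Eone$ bounded, and let $\chi\in\mathcal W^+$. Since $h(t)\le h(1)\,t$ on $[0,1]$, A(1) with $\la>\sup|\p|$ shows that $\p\in\Ec$. Then $\Ec\subset L_\chi(\mu)$ by B(2), and B(3) applies.

The converse does not use the hypothesis on $\kappa$. By B(1) and (P3), a single solution $\p$ lies in every $\Ec$. By Theorem \ref{thm:key}, $\|\p\|_{\MA(\rho)}$ is finite for every weight. If $\p$ were unbounded, the open sets $\{\p<-j^2\}$ would be nonempty, with $\MA(\rho)$-measures $m_j>0$. The function
$$
h(t)=t+\sum_{j\ge2}\frac{j}{m_j}\,(t-j+1)_+
$$
then defines a superlinear weight with $\int h(|\p|/\la)\MA(\rho)\ge m_jh(j)\ge j$ for all $j\ge\max(2,\la)$. So $\|\p\|_{\MA(\rho)}=+\infty$, a contradiction.
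\end{proof}

\subsection{Sharpness}

\begin{example}\label{exa:sharp}
Let $h(t)=e^t-1$. If $\nu$ has mass $m$ and $|f|=b$ almost everywhere for $\nu$, then $\|f\|_\nu=b/\log(1+1/m)$. By (P5), choose test functions $-1\le w_j\le0$, $j\ge1$, such that $\MA(w_j)$ is carried by $\{w_j=-1\}$ and has mass $e^{-\ell_j}$, with $\ell_j\ge j^2$. The function $\p=\sum_j2^{-j}w_j$ is bounded and tends to $0$ at $\partial\Omega$. It lies in $\Ec$ by A(5), since $E_\chi(w_j)\le1$.

Set $\mu=\MA(\p)$, so that $\mu\ge2^{-jn}\MA(w_j)$. The test functions $\f_j=\ell_j^2w_j$ satisfy, as $j\to+\infty$,
$$
E_\chi(\f_j)=\frac{\ell_j^2}{\log(1+\ell_j^{-2n}e^{\ell_j})}\sim\ell_j
\quad\text{and}\quad
\|\f_j\|_\mu\ge\frac{\ell_j^2}{\log(1+2^{jn}e^{\ell_j})}\sim\ell_j .
$$
Hence $\mu$ satisfies $I(a,\chi)$ for no $a<1$, although it has a bounded potential.
\end{example}

The range $a\ge1$ in Theorem B(2) is therefore optimal. By B(3) this measure has $\kappa(\mu,\chi)=1$, which disproves \cite[Conjecture 4.8]{GZ26}. It also shows that the equivalence in Theorem C is false without the hypothesis on $\kappa$.

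\end{document}
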